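\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nm}{\mathbb N}
\newcommand{\Rm}{\mathbb R}
\newcommand{\Zm}{\mathbb Z}
\newcommand{\calA}{\mathcal A}
\newcommand{\calE}{\mathcal E}
\newcommand{\calH}{\mathcal H}
\newcommand{\calM}{\mathcal M}
\newcommand{\Hp}{H^1_{\mathrm{per}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{On quantum entropy minimization under local constraints: a short proof by gauge averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Duboscq and Pinaud: on the one-dimensional torus, the von Neumann entropy has a unique minimizer among density operators with prescribed local density, current and energy. The obstacle is that energy may be lost along minimizing sequences. We relax the energy constraint to an inequality, and show that it is saturated by averaging the relaxed minimizer over two opposite changes of gauge. The only assumption needed is that the constraints can be met.
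\end{abstract}

\section{Introduction}

The problem studied here comes from the quantum hydrodynamical models of Degond and Ringhofer \cite{DR}. Following Levermore's treatment of kinetic equations \cite{Lev}, they close the moment hierarchy of the quantum Liouville equation with a local equilibrium. This equilibrium is the density operator $\varrho$ that minimizes the von Neumann entropy
\[
S(\varrho)=\Tr\big(s(\varrho)\big),\qquad s(t)=t\log t-t,\quad s(0)=0,
\]
when the density, the current and the energy are given at every point of space. The models make sense only if this minimizer exists and is unique.

M\'ehats and Pinaud solved the analogous problem for the free energy, with a density constraint in \cite{MP1}, and with density and current constraints in \cite{MP2}. The energy constraint was first treated by Duboscq and Pinaud \cite{DP1}, on the one-dimensional torus. Their argument rests on the strict monotonicity, with respect to the temperature, of the energy and entropy of constrained free energy minimizers. They establish it through a penalization, uniform bounds on the chemical potential, and the implicit function theorem. In later work on $\Rm^d$ \cite{DP2} and on Fock spaces \cite{DP3}, they shortened the argument by using Gibbs states with global constraints only. It still goes through auxiliary minimization problems, their monotonicity properties, and a criterion for convergence in trace norm.

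The difficulty is that the energy density is only lower semicontinuous, so the limit of a minimizing sequence may have too little of it. Our observation is that missing energy can be put back, exactly where it is missing, without raising $S$. For a real function $f$, consider
\begin{equation}\label{average}
\widetilde\varrho=\tfrac12\big(e^{if}\varrho\, e^{-if}+e^{-if}\varrho\, e^{if}\big).
\end{equation}
The two terms shift the velocity by $\pm\nabla f$. Hence $\widetilde\varrho$ has the density and the current of $\varrho$, and an additional energy $\frac12|\nabla f|^2$ per particle. Both terms have the spectrum of $\varrho$, so $S(\widetilde\varrho)\le S(\varrho)$ by convexity. Finally, in one dimension $|\nabla f|$ can be prescribed at will. No Gibbs state, Lagrange multiplier or auxiliary temperature is needed.

The ingredients have precedents. Relaxing the constraint on the highest moment to an inequality is a device from classical kinetic theory, see Schneider \cite{Sch} and Hauck, Levermore and Tits \cite{HLT}; there the inequality can remain strict. Single changes of gauge are used in \cite{DP1} to adjust the current, and mixtures of operators with different phases are used in \cite{TKH} to represent a given density and current. Pairing opposite twists to cancel the first-order change in energy is familiar from proofs of the Mermin--Wagner theorem \cite{Pf}. The energy identity for \eqref{average} is a pointwise form of the IMS localization formula \cite{CFKS} for the partition $\cos^2f+\sin^2f=1$. To our knowledge, the use of \eqref{average} to recover the local energy constraint is new.

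Section \ref{prelim} fixes the setting, Section \ref{main} contains the statements, and Section \ref{proofs} their proofs. The standard compactness and convexity facts that we use are proved in the Appendix.

\section{Preliminaries}\label{prelim}

\paragraph{Notation.} Let $\Omega$ be the torus $\Rm/\Zm$, identified with $[0,1]$, and let $\Nm=\{0,1,\dots\}$. We write $\nabla=d/dx$ and $H_0=-\frac12\Delta$. Inner products are linear in their second argument, and relations between functions hold almost everywhere. The periodic Sobolev space $\Hp$ embeds compactly in $L^2=L^2(\Omega)$, and multiplication by any of its elements is a bounded operator on it.

A density operator is a nonnegative trace class operator on $L^2$. By the spectral theorem, it can be written as
\begin{equation}\label{spectral}
\varrho=\sum_{p\in\Nm}|\psi_p\rangle\langle\psi_p|,
\end{equation}
where the $\psi_p$ are mutually orthogonal, possibly zero, and the eigenvalues $\rho_p=\|\psi_p\|_{L^2}^2$ are nonincreasing and summable. We call $\Psi=(\psi_p)_{p\in\Nm}$ an \emph{eigenfamily} of $\varrho$. Conversely, every family with these properties defines a density operator through \eqref{spectral}.

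The energy space $\calE^+$ is the convex set of density operators for which $E(\varrho)=\Tr(\sqrt{H_0}\,\varrho\sqrt{H_0})$ is finite. Computing the trace in the Fourier basis and using Tonelli's theorem, we see that $\varrho\in\calE^+$ exactly when all the $\psi_p$ lie in $\Hp$ and $\sum_p\|\nabla\psi_p\|_{L^2}^2<\infty$. This sum is then $2E(\varrho)$. The entropy $S(\varrho)=\sum_p s(\rho_p)$ is an absolutely convergent series on $\calE^+$, by Lemma \ref{decay}.

\paragraph{The constraints.} The density, current and kinetic energy of $\varrho\in\calE^+$ are
\begin{equation}\label{moments}
n[\varrho]=\sum_p|\psi_p|^2,\qquad
j[\varrho]=\sum_p\Im\big(\overline{\psi_p}\,\nabla\psi_p\big),\qquad
k[\varrho]=\frac12\sum_p|\nabla\psi_p|^2 .
\end{equation}
These series converge absolutely in $L^1$, and $\int n[\varrho]=\Tr\varrho$, $\int k[\varrho]=E(\varrho)$.

The three moments are independent of the eigenfamily and linear in $\varrho$. Indeed, the integral of any of them against a real $\varphi\in L^\infty$ has the form $\sum_p q(\psi_p,\psi_p)$, where $q$ is a bounded Hermitian form on $\Hp$. With $L=(I+H_0)^{1/2}$, we have $q(\psi,\psi)=(L\psi,QL\psi)$ for a bounded operator $Q$ on $L^2$, and the sum equals $\Tr(Q\,L\varrho L)$.

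As in \cite{DP1}, the velocity $u[\varrho]$ is defined by $j[\varrho]=n[\varrho]u[\varrho]$, and the energy density is $k[\varrho]-\frac18\Delta n[\varrho]$. Once $n[\varrho]$ is fixed, constraining the energy density is the same as constraining $k[\varrho]$. For $n_0,j_0,k_0\in L^1$, we introduce the feasible set and its relaxation,
\begin{align*}
\calA(n_0,j_0,k_0)&=\{\varrho\in\calE^+:\ n[\varrho]=n_0,\ j[\varrho]=j_0,\ k[\varrho]=k_0\},\\
\calA_{\le}(n_0,j_0,k_0)&=\{\varrho\in\calE^+:\ n[\varrho]=n_0,\ j[\varrho]=j_0,\ k[\varrho]\le k_0\}.
\end{align*}
Both sets are convex.

\section{Main result}\label{main}

Let $\calM$ be the set of triples $(n_0,j_0,k_0)$ for which $\calA(n_0,j_0,k_0)$ is not empty.

\begin{theorem}\label{thmain}
For every $(n_0,j_0,k_0)\in\calM$, the entropy $S$ has exactly one minimizer in $\calA(n_0,j_0,k_0)$. This operator is also the unique minimizer of $S$ in $\calA_\le(n_0,j_0,k_0)$.
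\end{theorem}

Taking $j_0=n_0u_0$ gives \cite[Theorem 3.1]{DP1}. That statement also assumes that $n_0\in H^2_{\mathrm{per}}$, $n_0>0$ and $u_0\in L^2$, none of which is needed here.

The proof uses only that $s$ is continuous and strictly convex on $[0,\|n_0\|_{L^1}]$, with $|s(t)|\le Ct^\alpha$ for some $\alpha>1/2$. It therefore covers the Bose--Einstein entropy, and the Fermi--Dirac entropy when $\|n_0\|_{L^1}\le1$. On the other hand, it relies on solving $|\nabla f|=g$ for an arbitrary nonnegative $g\in L^2$, and we make no claim in higher dimensions.

\paragraph{Outline of the proof.} The direct method gives a unique minimizer in the relaxed set. If its energy were below $k_0$ somewhere, the following proposition would produce a second one.

\begin{proposition}\label{heat}
Let $\varrho\in\calE^+$, and let $\theta\in L^1$ be nonnegative. There exists $\widetilde\varrho\in\calE^+$ such that
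\[
n[\widetilde\varrho]=n[\varrho],\qquad j[\widetilde\varrho]=j[\varrho],\qquad
k[\widetilde\varrho]=k[\varrho]+\theta\, n[\varrho],\qquad S(\widetilde\varrho)\le S(\varrho).
\]
\end{proposition}

\begin{remark}
In Section 4.1 of the arXiv version of \cite{DP1}, an inequality $S(\varrho_1)\le\inf_{\calA(n_0,u_0,k_0)}S$ is obtained for the prescribed $k_0$, with an operator $\varrho_1$ that depends on $k_0$. The right-hand side is then minimized over all $k_0$ with the same integral, while $\varrho_1$ is kept fixed. We were not able to justify this step. The proof below does not use it, nor any other result of \cite{DP1}.
\end{remark}

\section{Proofs}\label{proofs}

\subsection{Proof of Theorem \ref{thmain}}

Write $\calA$ and $\calA_\le$ for the two feasible sets, so that $\emptyset\ne\calA\subset\calA_\le$. The entropy has a minimizer $\varrho$ in $\calA_\le$ by Lemma \ref{exist}, and only one by Lemma \ref{convex}. It is enough to show that $\varrho\in\calA$, that is, that the nonnegative function $\delta=k_0-k[\varrho]\in L^1$ vanishes.

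Apply Proposition \ref{heat} with $\theta=\delta/(1+n_0)$. The resulting operator $\widetilde\varrho$ has density $n_0$ and current $j_0$, and
\[
k[\widetilde\varrho]=k[\varrho]+\frac{n_0}{1+n_0}\,\delta\le k_0,\qquad S(\widetilde\varrho)\le S(\varrho).
\]
So $\widetilde\varrho$ minimizes $S$ in $\calA_\le$, and $\widetilde\varrho=\varrho$ by uniqueness. Comparing their kinetic energies gives $n_0\delta=0$. This finishes the proof when $n_0>0$, which is the case considered in \cite{DP1}.

In general, let $(\psi_p)$ be an eigenfamily of any element of $\calA$. Each $\psi_p$ vanishes on the set $\{n_0=0\}$. Since the derivative of an $H^1$ function is zero almost everywhere on its zero set, \eqref{moments} shows that $k_0=0$ on $\{n_0=0\}$. As $0\le\delta\le k_0$, we have $\delta=0$ there too. \qed

\subsection{Proof of Proposition \ref{heat}}

Let $g=\sqrt{2\theta}\in L^2$. By the intermediate value theorem, there is $c\in[0,1]$ with $\int_0^cg=\int_c^1g$. Set
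\[
f(x)=\int_0^x\sgn(c-y)\,g(y)\,dy .
\]
Then $f(0)=f(1)=0$, so that $e^{\pm if}\in\Hp$, and $\frac12|\nabla f|^2=\theta$.

Let $(\psi_p)$ be an eigenfamily of $\varrho$. The operators $\varrho_\pm=e^{\pm if}\varrho\,e^{\mp if}$ have the eigenfamilies $(e^{\pm if}\psi_p)$. They belong to $\calE^+$ because multiplication by $e^{\pm if}$ is bounded on $\Hp$, and $S(\varrho_\pm)=S(\varrho)$ because the eigenvalues are unchanged. Inserting
\[
\nabla(e^{\pm if}\psi_p)=e^{\pm if}\big(\nabla\psi_p\pm i\psi_p\nabla f\big)
\]
in \eqref{moments}, we find
\begin{align*}
n[\varrho_\pm]&=n[\varrho],\\
j[\varrho_\pm]&=j[\varrho]\pm n[\varrho]\,\nabla f,\\
k[\varrho_\pm]&=k[\varrho]\pm j[\varrho]\,\nabla f+\theta\,n[\varrho].
\end{align*}
By linearity, $\widetilde\varrho=\frac12(\varrho_++\varrho_-)$ has the required moments, and $S(\widetilde\varrho)\le S(\varrho)$ by Lemma \ref{convex}. \qed

\section{Appendix}

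The three lemmas below are standard, and we prove them to keep the paper self-contained. Statements close to the first two appear in \cite{MP1}. The third is the usual argument through Peierls' inequality, see \cite{Car}.

\begin{lemma}\label{decay}
If $\varrho\in\calE^+$ satisfies $\Tr\varrho+E(\varrho)\le M$, then for all $p\in\Nm$,
\[
\rho_p\le C_M(1+p)^{-2},\qquad |s(\rho_p)|\le C_M(1+p)^{-4/3},
\]
where $C_M$ depends only on $M$.
\end{lemma}

\begin{proof}
Clearly $\rho_0\le M$. Let $p\ge1$ with $\rho_p>0$, and set $\phi_q=\psi_q/\sqrt{\rho_q}$ for $0\le q\le p$. These $p+1$ functions are orthonormal, and at most $p$ integers $\ell$ satisfy $|\ell|<p/2$. Their span thus contains a unit vector $\phi$ orthogonal to $e^{2i\pi\ell x}$ for all such $\ell$. By the Parseval identity and the Cauchy--Schwarz inequality,
\[
\pi^2p^2\le\|\nabla\phi\|_{L^2}^2\le\sum_{q=0}^p\|\nabla\phi_q\|_{L^2}^2\le\frac{2E(\varrho)}{\rho_p}.
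\]
This gives the first bound. The second follows since $|s(t)|\le C_Mt^{2/3}$ on $[0,M]$.
\end{proof}

\begin{lemma}\label{exist}
If $\calA_\le(n_0,j_0,k_0)$ is not empty, then $S$ attains its infimum on this set.
\end{lemma}

\begin{proof}
Take a minimizing sequence $(\varrho^m)$, with eigenfamilies $\Psi^m=(\psi^m_p)_p$ and eigenvalues $\rho_p^m$. We have $\Tr\varrho^m+E(\varrho^m)\le\|n_0\|_{L^1}+\|k_0\|_{L^1}$, so $(\Psi^m)$ is bounded in the Hilbert space $\ell^2(\Nm;\Hp)$. Along a subsequence, it converges weakly there to some $\Psi=(\psi_p)_p$.

By the compact embedding, $\psi_p^m\to\psi_p$ in $L^2$ for each $p$. The $\psi_p$ are therefore orthogonal, and the numbers $\|\psi_p\|_{L^2}^2=\lim_m\rho^m_p$ are nonincreasing. Hence $\Psi$ is an eigenfamily of some $\varrho\in\calE^+$. The two bounds of Lemma \ref{decay} are summable in $p$ and uniform in $m$, so dominated convergence yields
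\[
\Psi^m\to\Psi\quad\text{strongly in }\calH=\ell^2(\Nm;L^2),\qquad S(\varrho^m)\to S(\varrho).
\]
Moreover, $\nabla\Psi^m\to\nabla\Psi$ weakly in $\calH$. For every nonnegative $\varphi\in L^\infty$, it follows that
\begin{align*}
\int\varphi\,n[\varrho]&=(\varphi\Psi,\Psi)_\calH=\lim_m\,(\varphi\Psi^m,\Psi^m)_\calH=\int\varphi\,n_0,\\
\int\varphi\,j[\varrho]&=\Im(\varphi\Psi,\nabla\Psi)_\calH=\lim_m\,\Im(\varphi\Psi^m,\nabla\Psi^m)_\calH=\int\varphi\,j_0,\\
\int\varphi\,k[\varrho]&=\tfrac12\|\sqrt\varphi\,\nabla\Psi\|_\calH^2\le\liminf_m\tfrac12\|\sqrt\varphi\,\nabla\Psi^m\|_\calH^2\le\int\varphi\,k_0 .
\end{align*}
Thus $\varrho\in\calA_\le(n_0,j_0,k_0)$, and $\varrho$ is a minimizer.
\end{proof}

\begin{lemma}\label{convex}
Let $\sigma_1,\sigma_2\in\calE^+$ and $\sigma=\frac12(\sigma_1+\sigma_2)$. Then $S(\sigma)\le\frac12\big(S(\sigma_1)+S(\sigma_2)\big)$, with equality only if $\sigma_1=\sigma_2$.
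\end{lemma}

\begin{proof}
Let $(e_q)$ be an orthonormal basis of $L^2$ made of eigenvectors of $\sigma$, and put $a_{i,q}=(e_q,\sigma_ie_q)$. The convexity of $s$, followed by Jensen's inequality for the spectral measure of $\sigma_i$ in the vector $e_q$, gives
\[
(e_q,s(\sigma)e_q)=s\Big(\frac{a_{1,q}+a_{2,q}}2\Big)\le\frac12\sum_{i=1}^2s(a_{i,q})\le\frac12\sum_{i=1}^2(e_q,s(\sigma_i)e_q).
\]
The operators $s(\sigma)$ and $s(\sigma_i)$ are trace class by Lemma \ref{decay}, and summing over $q$ proves the inequality.

In case of equality, both inequalities above are equalities for every $q$. Since $s$ is strictly convex, the first forces $a_{1,q}=a_{2,q}$. The second forces the spectral measures to be point masses, that is, $\sigma_ie_q=a_{i,q}e_q$. Hence $\sigma_1=\sigma_2$.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{Car} E.~Carlen, \emph{Trace inequalities and quantum entropy: an introductory course}, in Entropy and the Quantum, Contemp. Math. 529, Amer. Math. Soc., 2010, pp.~73--140.

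\bibitem{CFKS} H.~L. Cycon, R.~G. Froese, W.~Kirsch and B.~Simon, \emph{Schr\"odinger Operators, with Application to Quantum Mechanics and Global Geometry}, Springer, 1987.

\bibitem{DR} P.~Degond and C.~Ringhofer, \emph{Quantum moment hydrodynamics and the entropy principle}, J. Stat. Phys., 112 (2003), pp.~587--628.

\bibitem{DP1} R.~Duboscq and O.~Pinaud, \emph{On the minimization of quantum entropies under local constraints}, J. Math. Pures Appl., 128 (2019); arXiv:1710.01580. Numbering refers to the arXiv version.

\bibitem{DP2} R.~Duboscq and O.~Pinaud, \emph{On local quantum Gibbs states}, arXiv:2005.10342.

\bibitem{DP3} R.~Duboscq and O.~Pinaud, \emph{Entropy minimization for many-body quantum systems}, arXiv:2103.07310.

\bibitem{HLT} C.~D. Hauck, C.~D. Levermore and A.~L. Tits, \emph{Convex duality and entropy-based moment closures: characterizing degenerate densities}, SIAM J. Control Optim., 47 (2008), pp.~1977--2015.

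\bibitem{Lev} C.~D. Levermore, \emph{Moment closure hierarchies for kinetic theories}, J. Stat. Phys., 83 (1996), pp.~1021--1065.

\bibitem{MP1} F.~M\'ehats and O.~Pinaud, \emph{An inverse problem in quantum statistical physics}, J. Stat. Phys., 140 (2010), pp.~565--602.

\bibitem{MP2} F.~M\'ehats and O.~Pinaud, \emph{A problem of moment realizability in quantum statistical physics}, Kinet. Relat. Models, 4 (2011), pp.~1143--1158.

\bibitem{Pf} C.-E. Pfister, \emph{On the symmetry of the Gibbs states in two dimensional lattice systems}, Comm. Math. Phys., 79 (1981), pp.~181--188.

\bibitem{Sch} J.~Schneider, \emph{Entropic approximation in kinetic theory}, ESAIM Math. Model. Numer. Anal., 38 (2004), pp.~541--561.

\bibitem{TKH} E.~Tellgren, S.~Kvaal and T.~Helgaker, \emph{Fermion $N$-representability for prescribed density and paramagnetic current density}, arXiv:1310.1246.

\end{thebibliography}
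}

\end{document}
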